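\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bA}{\mathbf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hk}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hk}{\widehat{\mathfrak k}}
\newcommand{\Ksp}{K_{\mathrm{sp}}}
\newcommand{\Irrsc}{\operatorname{Irr}_{\mathrm{sc}}(G)}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\norm}[1]{\lVert#1\rVert}
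\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The optimal support bound]{The optimal slope in the support bound for supercuspidal matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 22E35}
\keywords{Supercuspidal representations, matrix coefficients, formal degree, orbit method, close local fields}

\begin{abstract}
Let $G$ be a connected reductive group over a finite extension of $\Q_p$. Glazer, Lapid, Mao and Shusterman showed that the supercuspidal matrix coefficients of level $n$ are supported in an adjoint ball whose radius grows linearly in $n$, with an unspecified slope. We prove that the smallest such radius is $2h_Gn+O(1)$, where $h_G$ is the largest height of a relative root. Nothing is assumed about $p$. The main step is a bound that does not involve the level: the $K$-types of least dimension in a supercuspidal representation are killed by averaging over fixed compact unipotent subgroups. For split groups we also obtain a linear bound, with an unspecified slope, that is uniform over all non-archimedean local fields, including those of positive characteristic.
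\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Except in Theorem~\ref{thm:split} and Section~\ref{sec:split}, $F$ is a finite extension of $\Q_p$, for an arbitrary prime $p$. We write $\OO$ for its ring of integers, $\varpi$ for a uniformizer, $q$ for the size of the residue field, and $\val$ for the valuation with $\val(\varpi)=1$. Let $G$ be the group of $F$-points of a connected reductive $F$-group $\bG$, with center $Z$ and Lie algebra $\fg$. All representations are smooth representations on complex vector spaces, and $\Irrsc$ is the set of classes of irreducible supercuspidal ones. For a compact subgroup $J$, the operator of averaging over $J$ is denoted by $e_J$.

By a \emph{tower} we mean a decreasing sequence $(K_n)_{n\ge1}$ of compact open subgroups such that $K_n=\exp(\varpi^n\cL)$ for large $n$, where $\cL$ is an $\OO$-lattice in $\fg$. The standard towers of \cite[\S2.1]{GLMS} have this form. The lattice defines an operator norm, and hence the adjoint balls
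\[
B(R)=\{g\in G:\norm{\Ad(g)}\le q^R\}.
\]
Let $R(n)$ be the least $R\ge0$ such that $B(R)$ contains the support of $g\mapsto\langle\pi(g)v,v^\vee\rangle$ for all $\pi\in\Irrsc$, $v\in\pi^{K_n}$ and $v^\vee\in(\pi^\vee)^{K_n}$.

Glazer, Lapid, Mao and Shusterman proved that $R(n)\le an+b$ for some $a$ depending on $F$ and $\bG$ \cite[Theorem~1.1]{GLMS}. Their argument uses motivic integration and gives no value for $a$. They also showed that $a\ge2$ when $G/Z$ is not compact \cite[Remark~2.1]{GLMS}. We determine the best slope. Let $h_G$ be the largest height of a root in the relative root system of $\bG$, which may be non-reduced, and put $h_G=0$ if there are no roots.

\begin{theorem}[Optimal support bound]\label{thm:main}
For every tower there is $b\ge0$ such that
\[
2h_Gn-b\le R(n)\le 2h_Gn+b\qquad(n\ge1).
\]
\end{theorem}

Thus the optimal slope depends only on the relative root system. It is $2d-2$ for $\mathrm{GL}_d$, $4d-2$ for $\mathrm{Sp}_{2d}$, and $58$ for the split group of type $E_8$, over every $F$. It equals $2$ only when all components of the relative root system have type $A_1$.

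We prove a finer statement, which allows two different levels and controls every direction in the Cartan decomposition. Let $\mu$ be the Cartan projection modulo the center, let $\preceq$ be the dominance order, and let $\rho^\vee$ be the vector on which every simple relative root takes the value $1$ (see Section~\ref{subsec:cartan}).

\begin{theorem}[The Cartan projection of the support]\label{thm:cartan}
For every tower there is $c\ge0$ with the following properties.
\begin{enumerate}
\item Let $\pi\in\Irrsc$, $n,n'\ge1$, $v\in\pi^{K_n}$ and $v^\vee\in(\pi^\vee)^{K_{n'}}$. Then
\[
\langle\pi(g)v,v^\vee\rangle\ne0\quad\Longrightarrow\quad\mu(g)\preceq(n+n'+c)\rho^\vee.
\]
\item Suppose that $G/Z$ is not compact. There is $\pi\in\Irrsc$ such that, for all large $n$ and $n'$, some coefficient as in \textup{(1)} is nonzero at an element $g$ with $\mu(g)=r\rho^\vee$ and $r\ge n+n'-c$.
\end{enumerate}
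\end{theorem}

That $R(n)$ is finite goes back to Bernstein \cite{Ber}, whose method gives an exponential bound. The linear bound was proposed by Finis, Lapid and M\"uller \cite{FLM}. They proved it, with explicit constants, for representations induced from cuspidal representations of open subgroups that are compact modulo $Z$. These account for all of $\Irrsc$ in many cases, for instance when $\bG$ is tamely ramified and $p$ does not divide the order of the absolute Weyl group \cite{Fin}. In general this is an open conjecture. Lapid \cite{Lap} treated $\mathrm{GL}_d$ by another method. Aizenbud, Gourevitch, Kazhdan and Sayag \cite[Theorem~A]{AGKS} obtained a linear bound for all groups in any characteristic, with a constant that depends on $\pi$.

If $\pi\in\Irrsc$ is compactly induced from a subgroup $J$, then the vectors of the inducing representation are killed by $e_{J\cap U}$ for the unipotent radical $U$ of every proper parabolic subgroup, however large their level is. Our main tool is an unconditional substitute for this property.

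\begin{theorem}[Types of least dimension]\label{thm:types}
There are a compact open subgroup $K\subset G$, an integer $C_0$, and, for each proper standard parabolic subgroup $P=MU$, a compact open subgroup $U^\circ\subset U$, such that the following holds for every $\pi\in\Irrsc$. Let $\sigma$ have the least dimension among the irreducible representations of $K$ occurring in $\pi$. Then $\sigma$ has multiplicity at most $C_0$ in $\pi$, and each $e_{U^\circ}$ kills the $\sigma$-isotypic subspace of $\pi$.
\end{theorem}

The proofs of these three theorems do not use the results of \cite{GLMS}, model theory, or a classification of supercuspidal representations.

Our last result extends the linear bound in a different direction, and it does rely on \cite{GLMS}. The uniform bound in \cite[Theorem~1.2]{GLMS} is restricted to characteristic zero and contains a term that grows with the ramification of $F$. For split groups both limitations can be removed by passing between close local fields.

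\begin{theorem}[Split groups over all local fields]\label{thm:split}
Let $\bG$ be a split reductive group scheme over $\Z$. There is $a>0$, depending only on $\bG$, such that
\[
R(n)\le an\qquad(n\ge1)
\]
over every non-archimedean local field $F$, of any characteristic. Here $K_n$ is the kernel of $\bG(\OO)\to\bG(\OO/\varpi^n)$, and the balls are defined by the lattice $\Lie(\bG)(\OO)$.
\end{theorem}

We now outline the proof of Theorem~\ref{thm:types}. We take for $K$ a small pro-$p$ group, so that the dimensions of its irreducible representations are powers of $p$. The least one occurring in $\pi$ therefore divides all the others that occur. The Euler--Poincar\'e formula of Schneider and Stuhler then shows that it is comparable to the formal degree of $\pi$. By Schur orthogonality, the $K$-types of nearly least dimension have bounded multiplicity.

Averaging over larger and larger subgroups of $U$ amounts to iterating an operator $S$ on $\pi^{K\cap U}$, and $S$ is locally nilpotent. As in Bernstein's argument, we bound the index of nilpotence by the size of an $S$-stable space. To find a small one, we describe $K$-types by coadjoint orbits. On these, $S$ acts by a contraction, along which the logarithm of the size of an orbit is convex and non-increasing. Starting from a type of least dimension, this size can drop only a bounded number of times. We count the orbits on which it no longer drops, and find that they contribute a $(K\cap M)$-module of bounded length.

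Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:orbits} sets up the orbit method in a form that includes $p=2$. Sections~\ref{sec:degree} and~\ref{sec:contraction} prove Theorem~\ref{thm:types}. The upper and lower bounds in Theorems~\ref{thm:main} and~\ref{thm:cartan} are proved in Sections~\ref{sec:support} and~\ref{sec:sharp}, respectively. Section~\ref{sec:split} proves Theorem~\ref{thm:split}.

\subsection*{AI disclosure}
This paper was written by Claude, an AI model made by Anthropic.

\section{Cartan projections and lattices}\label{sec:prelim}

An unramified twist changes neither the restriction of a representation to compact subgroups nor the supports of its coefficients. We may therefore assume that every $(\pi,V)\in\Irrsc$ is unitary, and we write its coefficients by means of an invariant inner product.

\subsection{The Cartan projection}\label{subsec:cartan}

Fix a maximal split torus $\bA$, with $A=\bA(F)$, and a minimal parabolic subgroup $P_0=M_0N$, where $M_0$ is the centralizer of $A$. Let $M_0\bar N$ be the opposite subgroup, and let $\Phi\supset\Delta$ be the roots and the simple roots. Write $\fg_\beta$ for the weight space of $\beta\in\Phi\cup\{0\}$. Let $\mathfrak a$ be the dual of the real span of $\Phi$, and let $\nu:M_0\to\mathfrak a$ be the homomorphism with $\beta(\nu(a))=\val\beta(a)$ for $a\in A$. In $\mathfrak a$ we write $\xi\preceq\xi'$ if $\xi'-\xi$ is a non-negative combination of simple coroots. Every dominant vector is $\succeq0$.

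Let $x$ be a special vertex in the apartment of $\bA$ in the reduced building, and let $\Ksp$ be the maximal compact subgroup fixing $x$. Each $g\in G$ lies in $\Ksp m\Ksp$ for some $m\in M_0$ with $\nu(m)$ dominant, and $\mu(g)=\nu(m)$ depends only on $g$. By \cite[4.4.3 and 4.4.4]{BT},
\begin{equation}\label{eq:triangle}
\mu(gg')\preceq\mu(g)+\mu(g'),\qquad\mu(g^{-1})=-w_0\mu(g),
\end{equation}
where $w_0$ is the longest element of the Weyl group. The map $-w_0$ preserves $\preceq$ and fixes $\rho^\vee$.

Since $M_0/A$ is compact, we have
\begin{equation}\label{eq:weights}
\log_q\norm{\Ad(m)Y}=\log_q\norm Y-\beta(\nu(m))+O(1)\qquad(m\in M_0,\ 0\ne Y\in\fg_\beta).
\end{equation}
It follows that
\begin{equation}\label{eq:radius}
\log_q\norm{\Ad(g)}=\max_{\beta\in\Phi\cup\{0\}}\beta(\mu(g))+O(1)\qquad(g\in G).
\end{equation}
If $\Phi\neq\emptyset$, the maximum is attained at the highest root of some component. Such a root is non-negative on the simple coroots, and $\beta(\rho^\vee)$ is the height of $\beta$. So, for $r\geq0$, the maximum in \eqref{eq:radius} is at most $rh_G$ if $\mu(g)\preceq r\rho^\vee$, and it equals $rh_G$ if $\mu(g)=r\rho^\vee$. Hence \emph{Theorem~\ref{thm:cartan} implies Theorem~\ref{thm:main}}.

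\subsection{The choice of a tower}\label{subsec:tower}

Any two lattices are commensurable, so a change of tower shifts levels and radii by bounded amounts. It is therefore enough to treat one tower. We take for $\cL$ the product of the Moy--Prasad lattice $\fg_{x,0}$ \cite{MP} with a large power of $p$, and put $K_n=\exp(\varpi^n\cL)$ for $n\ge1$. We use the following properties:
\begin{itemize}
\item $\cL$ is $\Ksp$-stable and is the sum of its intersections with the $\fg_\beta$;
\item $[\cL,\cL]\subset p^2\cL$, and $\exp$ maps $\cL$ homeomorphically onto an open subgroup of $G$, whose group law is the Campbell--Hausdorff series $H$;
\item $\exp\cL$ fixes a chamber of the reduced building pointwise.
\end{itemize}

Let $\cF_n$ be the part of degree $n$ of the free Lie algebra over $\Z_p$ on two generators $y,y'$. The term of degree $n$ of $H$ satisfies
\begin{equation}\label{eq:bch}
H_n\in p^{-(n-1)}\cF_n
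\end{equation}
by \cite[Ch.~II, \S8, no.~1]{Bou}. Call a power series \emph{small} if its coefficients lie in $p\Z_p$ and tend to zero. A self-map of a finite free $\Z_p$-module that differs from a translation by a small series is an isometric bijection, and so it preserves Haar measure.

Let $\fh\subset\cL$ be a $\Z_p$-submodule with $[\fh,\fh]\subset p^2\fh$. By \eqref{eq:bch}, $H(Y,Y')-Y-Y'$ is small in a basis of $\fh$. Hence $\exp\fh$ is a pro-$p$ group, $\exp$ matches the Haar probability measures of $\fh$ and $\exp\fh$, and
\begin{equation}\label{eq:factor}
\exp\fh=\exp\fh'\cdot\exp\fh''\qquad\text{whenever }\fh=\fh'\oplus\fh''.
\end{equation}

\section{Coadjoint orbits}\label{sec:orbits}

Put
\[
\fk=p\cL,\qquad K=\exp\fk,\qquad K^\sharp=\exp\cL,\qquad\kappa=[K^\sharp:K].
\]
This is the group $K$ of Theorem~\ref{thm:types}. It is normalized by $K^\sharp$ and by $\Ksp$. Let $\hk=\Hom_{\Z_p}(\fk,\Q_p/\Z_p)$. We identify it with the character group of $\fk$ by means of a faithful character $\psi$ of $\Q_p/\Z_p$. The group $K^\sharp$ acts on $\hk$, and $\fk$ acts by $(Y\cdot X)(Y')=-X([Y,Y'])$. For $X\in\hk$ the subgroup $\fk\cdot X$ is finite. Its order
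\[
D(X)=|\fk\cdot X|
\]
is constant on each $K^\sharp$-orbit $\Omega$, and we denote this constant by $D(\Omega)$.

The orbit method for such groups is due to Howe \cite{How}. For $p=2$ it requires a modification \cite{JZ,BS}. Since bounded factors do not matter to us, we avoid the difficulty by using orbits of $K^\sharp$ in place of $K$. The proof is an adaptation of that of Boyarchenko and Sabitova \cite{BS}, who attribute the idea to Drinfeld.

\begin{lemma}[The orbit method]\label{lem:orbit}
There is a bijection $\Omega\mapsto\Irr(\Omega)$ from the $K^\sharp$-orbits in $\hk$ to the $K^\sharp$-orbits of irreducible representations of $K$, such that the function $E_\Omega=\sum_{\sigma\in\Irr(\Omega)}\dim\sigma\cdot\tr\sigma$ satisfies
\begin{equation}\label{eq:kirillov}
E_\Omega(\exp Y)=\sum_{X\in\Omega}\psi(X(Y))\qquad(Y\in\fk).
\end{equation}
For $\sigma\in\Irr(\Omega)$ we have
\begin{equation}\label{eq:sizes}
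(\dim\sigma)^2\le|\Omega|\le\kappa(\dim\sigma)^2,\qquad D(\Omega)\le|\Omega|\le\kappa D(\Omega).
\end{equation}
The same holds, with the same $\kappa$, if $\cL$ is replaced by its intersection with the Lie algebra of a Levi subgroup.
\end{lemma}

\begin{proof}
Put $\cF=\prod_{n\ge1}p^{-2(n-1)}\cF_n$. Then $[\cF,\cF]\subset p^2\cF$, and $H-y-y'\in p\cF$ by \eqref{eq:bch}. For $\phi\in p^{-1}\cF$ we have $(e^{\ad\phi}-1)\cF\subset p\cF$, because $p^k/k!\in p\Z_p$ for $k\ge1$. Moreover, $\cF_{n+1}=[\cF_n,y]+[\cF_n,y']$. Thus every homogeneous element of $p\cF$ of degree $n+1\geq2$ has the form $[\phi_n,y]+[\phi'_n,y']$ with $\phi_n,\phi'_n\in p^{-1}\cF$ of degree $n$. Solving degree by degree, we find $\phi,\phi'\in p^{-1}\cF$ with
\[
H(y,y')=e^{\ad\phi}y+e^{\ad\phi'}y'.
\]
Since $[\fk,\fk]\subset p^3\fk$, the elements of $\cF$ define convergent power series $\fk\times\fk\to\fk$, and those of $p\cF$ define small ones. So $\phi$ and $\phi'$ take values in $\cL$. The map
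\[
(Y,Y')\longmapsto\bigl(e^{\ad\phi(Y,Y')}Y,\ e^{\ad\phi'(Y,Y')}Y'\bigr)
\]
preserves the Haar measure of $\fk\times\fk$ and moves each coordinate within its $K^\sharp$-orbit. For $K^\sharp$-invariant locally constant functions $f_1,f_2,f_3$ on $\fk$ it follows that
\[
\iint f_1(Y)f_2(Y')f_3(H(Y,Y'))\,dY\,dY'=\iint f_1(Y)f_2(Y')f_3(Y+Y')\,dY\,dY'.
\]
Hence $\exp$ identifies the convolution algebras of $K^\sharp$-invariant locally constant functions on $K$ and on $\fk$. Matching their primitive idempotents gives the bijection and \eqref{eq:kirillov}. At $Y=0$ we get $|\Omega|=|\Irr(\Omega)|(\dim\sigma)^2$, and $|\Irr(\Omega)|\le\kappa$.

For $Y\in\fk$, the operator $e^{\ad Y}-1$ is the composition of $\ad Y$ with $\sum_{k\ge0}(\ad Y)^k/(k+1)!$, which is an automorphism of $\fk$. So $\exp Y$ fixes $X$ if and only if $Y\cdot X=0$. Comparing measures, we see that the $K$-orbit of $X$ has $D(X)$ elements. This gives the remaining inequalities. The only properties of $\cL$ used were the inclusion $[\cL,\cL]\subset p^2\cL$ and the bound $[\cL:p\cL]\le\kappa$. Both pass to the intersection with a Lie subalgebra of $\fg$.
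\end{proof}

For a representation $V$ of $K$, let $V_\Omega$ be the sum of the $\sigma$-isotypic subspaces with $\sigma\in\Irr(\Omega)$. Thus $V=\bigoplus_\Omega V_\Omega$.

\section{Formal degrees and multiplicities}\label{sec:degree}

Normalize the Haar measure on $G/Z$ by $\vol(KZ/Z)=1$. For $(\pi,V)\in\Irrsc$, let $d(\pi)$ be the formal degree, let $m_\pi(\sigma)$ be the multiplicity of an irreducible representation $\sigma$ of $K$, and put
\[
\delta(\pi)=\min\{\dim\sigma:m_\pi(\sigma)>0\}.
\]

\begin{proposition}[The least dimension and the formal degree]\label{prop:degree}
There is an integer $C_0$ such that, for all $\pi\in\Irrsc$ and all $\sigma$,
\[
\delta(\pi)\le C_0\,d(\pi),\qquad m_\pi(\sigma)\le\frac{\dim\sigma}{d(\pi)}.
\]
\end{proposition}

\begin{proof}
Choose representatives $\mathsf f$ for the $G$-orbits of facets of the reduced building, all in the closure of a chamber fixed pointwise by $K$. The stabilizer $G_{\mathsf f}$ contains $KZ$ with finite index. Let $C_0$ be a common multiple of these finitely many indices. By \cite[Theorem~II.3.1]{SS}, $V$ has a finite resolution whose $i$-th term is
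\[
\bigoplus_{\dim\mathsf f=i}\cInd_{G_{\mathsf f}}^G(V_{\mathsf f}\otimes\epsilon_{\mathsf f}).
\]
Here $V_{\mathsf f}\subset V$ is the finite-dimensional space of vectors fixed by a certain compact open normal subgroup of $G_{\mathsf f}$, and $\epsilon_{\mathsf f}$ is the orientation character. This yields the Euler--Poincar\'e formula \cite[\S III.4]{SS}
\begin{equation}\label{eq:EP}
d(\pi)=\sum_{\mathsf f}(-1)^{\dim\mathsf f}\frac{\dim V_{\mathsf f}}{[G_{\mathsf f}:KZ]}.
\end{equation}
We recall the argument. Let $\Hk$ be the Hecke algebra of $G$ relative to the central character of $\pi$. Evaluation at $1$ is a trace on $\Hk$. It defines an additive function on finitely generated projective modules, with value $e(1)$ on $\Hk e$ for an idempotent $e$. By Schur orthogonality, $V\simeq\Hk e$ with $e(g)=d(\pi)\langle v,\pi(g)v\rangle$ for a unit vector $v$. So $V$ is projective and has value $d(\pi)$. In the same way, $\cInd_{G_{\mathsf f}}^G(V_{\mathsf f}\otimes\epsilon_{\mathsf f})$ is projective and has value $\dim V_{\mathsf f}/\vol(G_{\mathsf f}/Z)$. The resolution splits, and \eqref{eq:EP} follows.

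Each $V_{\mathsf f}$ is a $K$-subrepresentation of $V$. The dimensions of its irreducible constituents are powers of $p$ that are at least $\delta(\pi)$, so they are multiples of $\delta(\pi)$. By \eqref{eq:EP}, $C_0d(\pi)/\delta(\pi)$ is an integer. It is positive, which proves the first inequality.

For the second, let $(v_i)$ be an orthonormal basis of the $\sigma$-isotypic subspace, and put $\theta(g)=\sum_i\langle\pi(g)v_i,v_i\rangle$. The orthogonality relations for $K$ and for $G$ give
\[
m_\pi(\sigma)^2=\int_{KZ/Z}|\theta|^2\le\int_{G/Z}|\theta|^2=\frac{m_\pi(\sigma)\dim\sigma}{d(\pi)}.\qedhere
\]
\end{proof}

In particular, $m_\pi(\sigma)\le C_0$ if $\dim\sigma=\delta(\pi)$. This is the first assertion of Theorem~\ref{thm:types}.

\section{Contraction along a parabolic subgroup}\label{sec:contraction}

Fix a proper standard parabolic subgroup $P=MU$, with opposite $M\bar U$. Choose a cocharacter $\lambda$ of $\bA$ whose weights are zero on $\Lie M$ and positive on $\Lie U$. Its weight spaces give gradings $\cL=\bigoplus\cL_i$ and $\fk=\bigoplus\fk_i$. Put $t=\lambda(p)$, so that $\Ad(t)$ is multiplication by $p^i$ in degree $i$. Let $K_U$, $K_M$, $K_P$ be the exponentials of $\fk_{>0}$, $\fk_0$, $\fk_{\ge0}$. Let $K^\sharp_{\bar U}$, $K^\sharp_M$, $K^\sharp_P$ be those of $\cL_{<0}$, $\cL_0$, $\cL_{\ge0}$. By \eqref{eq:factor},
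\begin{equation}\label{eq:iwahori}
K_P=K_M\ltimes K_U,\qquad K^\sharp=K^\sharp_{\bar U}K^\sharp_P.
\end{equation}
Grade $\hk$ by letting $\hk_i$ be the dual of $\fk_{-i}$. Then $\fk_i\cdot\hk_j\subset\hk_{i+j}$, and $\hk_{\ge0}$ is the annihilator of $\fk_{>0}$.

\subsection{Orbit sizes under contraction}

For $X=\sum_{i\ge0}X_i\in\hk_{\ge0}$ and $j\ge0$, put
\[
X^{(j)}=\sum_{i\ge0}p^{ij}X_i.
\]
Since $\hk$ is a $p$-power torsion group, $X^{(j)}=X_0$ for large $j$.

\begin{lemma}[Convexity]\label{lem:convex}
For $X\in\hk_{\ge0}$ and $j\ge0$ we have $D(X^{(j)})\le D(X)$. If $D(X^{(j)})\ne D(X_0)$, then $D(X^{(j)})\le p^{-j}D(X)$.
\end{lemma}

\begin{proof}
Lift $X$ to a $\Q_p$-linear form $\xi:\fg\to\Q_p$ that vanishes on $\Lie U$. Then $\xi\circ\Ad(t^{-j})$ lifts $X^{(j)}$. Choose a $\Z_p$-basis $(Y_a)$ of $\fk$ with $Y_a$ homogeneous of degree $i_a$. By the theory of elementary divisors, $D(X^{(j)})$ is the largest $p$-adic absolute value of a minor of the matrix
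\[
\bigl(p^{-j(i_a+i_b)}\,\xi([Y_a,Y_b])\bigr)_{a,b},
\]
where minors of all sizes are allowed and the empty minor is $1$. The logarithm of the absolute value of each nonzero minor is an affine function of $j$. Hence $f(j)=\log_pD(X^{(j)})$ is convex and integer-valued. It equals $\log_pD(X_0)$ for large $j$. The differences $f(j+1)-f(j)$ therefore form a non-decreasing sequence of integers that is eventually zero. So they are all $\le0$, and they are $\le-1$ until $f$ reaches its final value.
\end{proof}

\begin{lemma}[Counting the points where the size does not drop]\label{lem:count}
There is a constant $c_P$ with the following property. Let $X_0\in\hk_0$ and put $\Lambda=|\fk_{>0}\cdot X_0|$. Then
\[
D(X_0)=|\fk_0\cdot X_0|\,\Lambda^2,\qquad
\#\{X\in X_0+\hk_{>0}:D(X)=D(X_0)\}\le c_P\Lambda.
\]
\end{lemma}

\begin{proof}
We have $\fk\cdot X_0=\bigoplus_i\fk_i\cdot X_0$. The pairing $X_0([\,\cdot\,,\cdot\,])$ between $\fk_i$ and $\fk_{-i}$ puts the finite groups $\fk_i\cdot X_0$ and $\fk_{-i}\cdot X_0$ in duality. This gives the formula for $D(X_0)$.

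For a finite subgroup $I\subset\hk$, let $\gr_iI$ be the projection of $I\cap\hk_{\ge i}$ to $\hk_i$. Then $|I|=\prod_i|\gr_iI|$. Let $X\in X_0+\hk_{>0}$. For $Y\in\fk_i$, the element $Y\cdot X$ lies in $\hk_{\ge i}$, and its component of degree $i$ is $Y\cdot X_0$. Therefore
\[
\gr_i(\fk\cdot X)\supset\fk_i\cdot X_0\quad\text{for all }i,\qquad|\fk_{>0}\cdot X|\ge\Lambda.
\]
Suppose that $D(X)=D(X_0)$. Then these inclusions are equalities, so $(\fk\cdot X)\cap\hk_{>0}$ has order $\Lambda$. As it contains $\fk_{>0}\cdot X$, we obtain
\begin{equation}\label{eq:flat}
(\fk\cdot X)\cap\hk_{>0}=\fk_{>0}\cdot X,\qquad|\fk_{>0}\cdot X|=\Lambda.
\end{equation}

Fix $k\geq0$ such that $T=p^k\,d\lambda(1)$ lies in $\fk_0$. It acts on $\hk_i$ as multiplication by $p^ki$. Its kernel on $\hk_{>0}$ is therefore finite; let $c_P$ be the order of this kernel. For $Y\in\fk_{>0}$, the operator $T+Y$ preserves the filtration by the $\hk_{\ge i}$ and acts on the graded pieces as $T$ does. So its kernel on $\hk_{>0}$ has order at most $c_P$. Consequently, for fixed $Y$, the equation
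\begin{equation}\label{eq:incidence}
(T+Y)\cdot X=0
\end{equation}
has at most $c_P$ solutions $X\in X_0+\hk_{>0}$.

On the other hand, fix $X\in X_0+\hk_{>0}$ with $D(X)=D(X_0)$. Since $T\cdot X\in\hk_{>0}$, \eqref{eq:flat} shows that the solutions $Y\in\fk_{>0}$ of \eqref{eq:incidence} form a coset of a subgroup of index $\Lambda$. Integrating the number of solutions $X$ over $Y\in\fk_{>0}$ gives the bound.
\end{proof}

\subsection{The averaging operator}

Let $\Xi\subset\hk_0$ be a $K^\sharp_M$-orbit. Lemma~\ref{lem:orbit} attaches to it a set $\Irr(\Xi)$ of irreducible representations of $K_M$, all of the same dimension, and a function $E_\Xi$. We inflate these to $K_P$. For a representation $V$ of $K$, let $V[\Xi]\subset V^{K_U}$ be the sum of the $K_P$-isotypic subspaces belonging to $\Irr(\Xi)$. Thus $V^{K_U}=\bigoplus_\Xi V[\Xi]$. Put
\[
\widetilde\Xi=\Xi+\hk_{>0}.
\]
This set is stable under $K^\sharp_P$. We compute $\int_{K_P}E_\Omega\overline{E_\Xi}$ in two ways, first by orthogonality of characters of $K_P$, and then by \eqref{eq:kirillov} and orthogonality of characters of $\fk_{\ge0}$. The result is
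\begin{equation}\label{eq:branch}
\sum_{\sigma\in\Irr(\Omega)}\dim\sigma\cdot\dim\sigma[\Xi]=|\Omega\cap\widetilde\Xi|.
\end{equation}

Now let $(\pi,V)$ be a representation of $G$. Define $S=e_{K_U}\pi(t)$ on $V^{K_U}$. It commutes with $K_M$, so it preserves each $V[\Xi]$. Put $U[j]=t^{-j}K_Ut^j$. These groups increase with $j$ and exhaust $U$, and
\begin{equation}\label{eq:powers}
S^j=e_{K_U}\pi(t^j)=\pi(t^j)\,e_{U[j]}\qquad\text{on }V^{K_U}.
\end{equation}

\begin{lemma}[The effect of averaging on orbits]\label{lem:transition}
Let $w\in V_\Omega[\Xi]$ and $j\ge0$. If $S^jw$ has a nonzero component in $V_{\Omega'}$, then there is $X\in\Omega\cap\widetilde\Xi$ with $X^{(j)}\in\Omega'$.
\end{lemma}

\begin{proof}
The projection $\mathrm{pr}:V\to V_{\Omega'}$ commutes with $K$. So $\mathrm{pr}(S^jw)$ is a nonzero element of $V_{\Omega'}[\Xi]$, and $\Omega'$ meets $\widetilde\Xi$ by \eqref{eq:branch}. By \eqref{eq:iwahori},
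\begin{equation}\label{eq:move}
\Omega'=K^\sharp_{\bar U}\cdot(\Omega'\cap\widetilde\Xi).
\end{equation}
Put
\[
\mathfrak j=\fk\cap\Ad(t^{-j})\fk=\fk_{>0}\oplus\Ad(t^{-j})\fk_{\le0},\qquad J=\exp\mathfrak j.
\]
By \eqref{eq:powers}, the map $\mathrm{pr}\circ\pi(t^j):V_\Omega\to V_{\Omega'}$ is nonzero. It intertwines the action of $g\in J$ with that of $t^jgt^{-j}\in K$. So the characters $E_\Omega(g)$ and $E_{\Omega'}(t^jgt^{-j})$ of the group $J$ have a common constituent, and their inner product is positive. By \eqref{eq:kirillov} and orthogonality on $\mathfrak j$, there are $X\in\Omega$ and $X'\in\Omega'$ with
\begin{equation}\label{eq:agree}
X(Y)=X'(\Ad(t^j)Y)\qquad(Y\in\mathfrak j).
\end{equation}

For $\bar u\in K^\sharp_{\bar U}$, the element $\bar u_1=t^{-j}\bar ut^j$ again lies in $K^\sharp_{\bar U}$. It stabilizes both $\fk$ and $\Ad(t^{-j})\fk$. Hence \eqref{eq:agree} also holds for the pair $(\bar u_1X,\bar uX')$. By \eqref{eq:move} we may thus assume that $X'\in\widetilde\Xi$. Taking $Y\in\fk_{>0}$ in \eqref{eq:agree} now shows that $X\in\hk_{\ge0}$. Taking $Y\in\Ad(t^{-j})\fk_{\le0}$ shows that $X'=X^{(j)}$. In particular $X_0=X'_0\in\Xi$.
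\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}}

Let $(\pi,V)\in\Irrsc$, put $\delta=\delta(\pi)$, and let $\Omega$ be an orbit such that the members of $\Irr(\Omega)$ have dimension $\delta$. Choose integers $j_0,j_1$ with
\[
p^{j_0}>\kappa^2,\qquad j_1\ge c_PC_0\kappa^{3/2}.
\]
They do not depend on $\pi$. We show that $U^\circ=U[j_0+j_1]$ has the required property. Since $e_{U^\circ}=e_{U^\circ}e_{K_U}$, it suffices by \eqref{eq:powers} to prove that $S^{j_0+j_1}w=0$ for all $\Xi$ and all $w\in V_\Omega[\Xi]$.

Let $W\subset V[\Xi]$ be the $K_M$-module generated by the vectors $S^jw$ with $j\ge j_0$. It is stable under $S$, and we may assume that it is nonzero. The numbers $D(X_0)$, $|\fk_0\cdot X_0|$ and $|\fk_{>0}\cdot X_0|$ are the same for all $X_0\in\Xi$. Call them $D_\Xi$, $D_M$ and $\Lambda$, so that $D_\Xi=D_M\Lambda^2$.

Suppose that $j\ge j_0$ and that $S^jw$ has a nonzero component in $V_{\Omega'}$. Take $X$ as in Lemma~\ref{lem:transition}. Some member of $\Irr(\Omega')$ occurs in $\pi$, so its dimension is at least $\delta$. By \eqref{eq:sizes},
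\[
D(X^{(j)})=D(\Omega')\ge\kappa^{-1}\delta^2\ge\kappa^{-2}D(X)>p^{-j}D(X).
\]
Lemma~\ref{lem:convex} now gives
\begin{equation}\label{eq:stable}
D(\Omega')=D_\Xi\le D(X)\le\kappa\delta^2.
\end{equation}

Thus $W$ lies in the sum of the spaces $V_{\Omega'}[\Xi]$ with $D(\Omega')=D_\Xi$. By Proposition~\ref{prop:degree} and \eqref{eq:branch},
\[
\dim V_{\Omega'}[\Xi]=\sum_{\sigma\in\Irr(\Omega')}m_\pi(\sigma)\dim\sigma[\Xi]\le\frac{|\Omega'\cap\widetilde\Xi|}{d(\pi)}.
\]
Summing over these $\Omega'$ and using Lemma~\ref{lem:count}, we get
\[
\dim W\le\frac{\#\{X\in\widetilde\Xi:D(X)=D_\Xi\}}{d(\pi)}\le\frac{c_P|\Xi|\Lambda}{d(\pi)}.
\]
Let $\tau\in\Irr(\Xi)$. By \eqref{eq:sizes} for $K_M$, we have $|\Xi|\le\kappa(\dim\tau)^2$ and $|\Xi|\le\kappa D_M$. Taking the geometric mean and using \eqref{eq:stable} gives
\[
|\Xi|\Lambda\le\kappa\,D_\Xi^{1/2}\dim\tau\le\kappa^{3/2}\,\delta\dim\tau.
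\]
All irreducible constituents of $W$ have dimension $\dim\tau$. Hence the length of the $K_M$-module $W$ is
\[
\frac{\dim W}{\dim\tau}\le c_P\kappa^{3/2}\frac{\delta}{d(\pi)}\le c_PC_0\kappa^{3/2}\le j_1.
\]
Since the Jacquet module $V_U$ vanishes, every vector is killed by $e_{U[j]}$ for large $j$. So $S$ is a nilpotent endomorphism of the $K_M$-module $W$, and therefore $S^{j_1}W=0$. In particular $S^{j_0+j_1}w=0$. \qed

\section{The upper bound}\label{sec:support}

We pass from the types of least dimension to arbitrary vectors. The idea is that of Finis, Lapid and M\"uller \cite{FLM}, with Theorem~\ref{thm:types} in place of compact induction. A similar passage from one vector to all vectors is used in \cite[\S3]{AGKS}.

For $(\pi,V)\in\Irrsc$, let $V_{\min}\ne0$ be the sum of the irreducible $K$-subrepresentations of dimension $\delta(\pi)$. It is stable under $\Ksp$, because $\Ksp$ normalizes $K$.

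\begin{lemma}[Coefficients against a type of least dimension]\label{lem:box}
There is $c_1\geq0$ such that, for all $\pi\in\Irrsc$, $n\ge1$, $w\in V_{\min}$ and $v\in V^{K_n}$,
\[
\langle\pi(g)w,v\rangle\ne0\quad\Longrightarrow\quad\alpha(\mu(g))\le n+c_1\quad\text{for all }\alpha\in\Delta.
\]
In that case $\mu(g)\preceq(n+c_1)\rho^\vee$.
\end{lemma}

\begin{proof}
Both $V_{\min}$ and $V^{K_n}$ are $\Ksp$-stable, so we may assume that $g=m\in M_0$ with $\nu(m)$ dominant. Let $\alpha\in\Delta$, and let $P=MU$ be the standard maximal parabolic subgroup with $\fg_\alpha\subset\Lie U$. Every root $\beta$ in $U$ satisfies $\beta(\nu(m))\ge\alpha(\nu(m))$. The set $\log U^\circ\subset\Lie U$ is compact. By \eqref{eq:weights} there is $c_1$, independent of $\pi$, $m$ and $n$, such that
\[
\alpha(\nu(m))>n+c_1\quad\Longrightarrow\quad mU^\circ m^{-1}\subset K_n.
\]
Under this condition $U^\circ$ fixes $\pi(m^{-1})v$, and Theorem~\ref{thm:types} gives
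\[
\langle\pi(m)w,v\rangle=\langle e_{U^\circ}w,\pi(m^{-1})v\rangle=0.
\]
This proves the implication. Its conclusion says that $(n+c_1)\rho^\vee-\mu(g)$ is dominant, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}\textup{(1)}]
Let $v\in V^{K_n}$ and $v'\in V^{K_{n'}}$, and choose a unit vector $w\in V_{\min}$. By Schur orthogonality,
\[
\langle\pi(g)v,v'\rangle=d(\pi)\int_{G/Z}\langle\pi(y)w,v'\rangle\,\overline{\langle\pi(g^{-1}y)w,v\rangle}\,dy.
\]
If the left side is nonzero, Lemma~\ref{lem:box} provides $y\in G$ with
\[
\mu(y)\preceq(n'+c_1)\rho^\vee,\qquad\mu(g^{-1}y)\preceq(n+c_1)\rho^\vee.
\]
Since $g=y\,(g^{-1}y)^{-1}$, \eqref{eq:triangle} gives $\mu(g)\preceq(n+n'+2c_1)\rho^\vee$.
\end{proof}

\section{The lower bound}\label{sec:sharp}

Assume that $\Phi\ne\emptyset$. Let $\fg(i)$ be the sum of the weight spaces of height $i$, with $\fg(0)=\Lie M_0$, and put $\cL(i)=\cL\cap\fg(i)$. Fix an integer $k\ge1$ and a cocharacter $\gamma$ of $\bA$ with $\langle\alpha,\gamma\rangle=k$ for all $\alpha\in\Delta$. Call $X\in\fg$ \emph{elliptic} if it lies in the Lie algebra of no proper parabolic $F$-subgroup.

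\subsection{Tridiagonal elliptic elements}

The element constructed in the first step below is modeled on the affine generic characters of Gross and Reeder \cite{GR}.

\begin{lemma}[Existence]\label{lem:tridiagonal}
The space $\fg(-1)\oplus\fg(0)\oplus\fg(1)$ contains an elliptic element.
\end{lemma}

\begin{proof}
The Lie algebra is the sum of its center and its $F$-simple ideals, and parabolic subalgebras decompose accordingly. We may therefore assume that $\bG$ is adjoint, $F$-simple and isotropic. Then $\Phi$ is irreducible. For each $\alpha\in\Delta$ choose $0\ne f_\alpha\in\fg_{-\alpha}$, and put $f=\sum_\alpha f_\alpha$.

\textbf{Step 1}: \emph{There are a positive root $\beta$ and $X_\beta\in\fg_\beta$ such that $f+X_\beta$ is elliptic.} For a point $z$ of the building, let $d_z(Y)=\sup\{r:Y\in\fg_{z,r}\}$ be the Moy--Prasad depth \cite[\S3]{MP}. On the apartment of a maximal split torus, $d_z(Y)$ is the minimum of the depths of the weight components of $Y$. The functions $z\mapsto d_z(Y)$, for $Y$ a nonzero vector in the space of a root $\beta$, are exactly the affine roots with gradient $\beta$.

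Let $a_\alpha$ be the affine root attached to $f_\alpha$. The common zero of the $a_\alpha$ is a special vertex. Let $C$ be the open alcove at this vertex on which all the $a_\alpha$ are positive. It is a simplex, cut out by the inequalities $a_\alpha>0$ and one more inequality $a_0>0$. The gradient of the affine root $a_0$ is a root $\beta=\sum_\alpha n_\alpha\alpha$ with all $n_\alpha>0$. Choose $X_\beta\in\fg_\beta$ with affine root $a_0$, and put $X=f+X_\beta$. On $C$, the depth $d_z(X)$ is the minimum of $a_0(z)$ and the $a_\alpha(z)$. Since $a_0+\sum n_\alpha a_\alpha$ is a positive constant, $d_z(X)$ attains its maximum on $C$ at a single point $z_0$, namely the point where all these affine roots are equal.

Suppose that $X\in\Lie P'$ for a proper parabolic subgroup $P'$. Some apartment containing $C$ belongs to a maximal split torus of $P'$ \cite[7.4.18]{BT}. Let $\lambda'\ne0$ be a cocharacter of this torus that defines $P'$. All weights occurring in $X$ are non-negative on $\lambda'$, so $d_{z_0+s\lambda'}(X)\ge d_{z_0}(X)$ for $s\ge0$. For small $s>0$ the point $z_0+s\lambda'$ lies in $C$. This contradicts the uniqueness of $z_0$.

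\textbf{Step 2}: \emph{There is $\dot w\in G$ with $\Ad(\dot w)\fg(i)=\fg(-i)$ for all $i$, such that $\exp(\epsilon f)\in P_0\dot wP_0$ for all $\epsilon\in F^\times$.} By the graded form of the Jacobson--Morozov theorem, $f_\alpha$ belongs to an $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ with $e_\alpha\in\fg_\alpha$ and $h_\alpha\in\fg(0)$. The element $h_\alpha$ is the derivative of an $F$-cocharacter commuting with $\bA$, so $h_\alpha\in\Lie A$ by maximality of $\bA$. The Killing form is non-degenerate on $\Lie A$, and it satisfies $(h_\alpha,T)=\alpha(T)(e_\alpha,f_\alpha)$ for $T\in\Lie A$. Thus $h_\alpha$ is a nonzero multiple of the vector dual to $\alpha$, and the $h_\alpha$ form a basis of $\Lie A$.

Choose $b_\alpha\in F$ such that $h=\sum b_\alpha h_\alpha$ satisfies $\alpha(h)=2$ for all $\alpha\in\Delta$. The difference of two simple roots is not a root, so $(\sum b_\alpha e_\alpha,h,f)$ is an $\mathfrak{sl}_2$-triple. The corresponding homomorphism $\mathrm{SL}_2\to\bG$ maps the upper triangular group into $P_0$. Let $\dot w$ be the image of the standard Weyl element. Then $\Ad(\dot w)h=-h$, which gives the first property. The Bruhat decomposition of $\mathrm{SL}_2$ gives the second.

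\textbf{Step 3}: \emph{Conjugation to tridiagonal form.} For $s\in F^\times$, the element
\[
X_s=s^k\Ad(\gamma(s))(f+X_\beta)
\]
is elliptic and lies in the $P_0$-stable space $\fg(\ge-1)$. It tends to $f$ as $s\to0$. The set $P_0\dot wP_0$ is open, because $\dot w$ conjugates $P_0$ to its opposite. Fix a small $\epsilon\ne0$. By Step~2, for small $s$ we can write $\exp(\epsilon X_s)=p_1\dot wp_2$ with $p_1,p_2\in P_0$. This element centralizes $X_s$. Hence the elliptic element $X'=\Ad(p_2)X_s$ satisfies
\[
X'\in\fg(\ge-1),\qquad\Ad(\dot w)X'=\Ad(p_1^{-1})X_s\in\fg(\ge-1).
\]
The second condition says that $X'\in\fg(\le1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cartan}(2)}

We use the familiar construction of cusp forms from elliptic elements; compare \cite{BP}. Fix a non-degenerate invariant symmetric form $(\,\cdot\,,\cdot\,)$ on $\fg$ and a nontrivial character $\psi_F$ of $F$. Take $X$ as in Lemma~\ref{lem:tridiagonal}.

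Let $P'$ be a proper parabolic subgroup with unipotent radical $U'$. Then $(X,\cdot\,)$ is nonzero on $\Lie U'$, because $(\Lie U')^\perp=\Lie P'$. The subgroups $P'$ form finitely many orbits under the compact group $\Ksp$. After scaling $X$, we may therefore assume that $\psi_F((X,\cdot\,))$ is nontrivial on $\cL\cap\Lie U'$ for every $P'$. For $Y,Y'\in\varpi^l\cL$ we have $H(Y,Y')-Y-Y'\in\varpi^{2l}\cL$. So for a fixed large $l$ the formula
\[
\chi(\exp Y)=\psi_F\bigl(\varpi^{-l}(X,Y)\bigr)\qquad(Y\in\varpi^l\cL)
\]
defines a character of $K_l$. It is nontrivial on every $K_l\cap U'$, and it is trivial on $K_{n_0}$ for some $n_0\ge l$.

Extend $\chi$ to a unitary character of $ZK_l$ and put $\Pi=\cInd_{ZK_l}^G\chi$. This unitary representation is generated by a unit vector $w$ whose coefficient $\langle\Pi(g)w,w\rangle$ is $\chi$ extended by zero. We have $e_{K_l\cap U'}w=0$ for every $U'$, so all proper Jacquet modules of $\Pi$ vanish. Since $\Pi$ is finitely generated and has a central character, it is a finite orthogonal sum of irreducible supercuspidal representations $\pi_i$. Write $w=\sum w_i$ accordingly. Each $w_i$ is fixed by $K_{n_0}$.

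Put $a=\gamma(\varpi)$, and for $m\ge0$ let
\[
J_m=a^{-m}K_{n_0+km}a^m,\qquad\bar J_m=a^mK_{n_0+km}a^{-m}.
\]
By \eqref{eq:factor}, $J_m$ is the product of the group
\[
N_m=\exp\Bigl(\bigoplus_{i\ge1}\varpi^{\,n_0+km(1-i)}\cL(i)\Bigr)\subset N
\]
and a subgroup of $K_{n_0}$. The same holds for $\bar J_m$ and the group $\bar N_m\subset\bar N$ defined with $\cL(-i)$ in place of $\cL(i)$. Hence
\begin{equation}\label{eq:half}
e_{J_m}w_i=e_{N_m}w_i,\qquad e_{\bar J_m}w_i=e_{\bar N_m}w_i.
\end{equation}
The groups $N_m$ and $\bar N_m$ increase with $m$. Let $N_\infty$ and $\bar N_\infty$ be their unions.

Suppose that $u\in N_\infty$, $\bar u\in\bar N_\infty$ and $\bar uu\in ZK_l$. By \eqref{eq:factor} and the uniqueness of factorization in $\bar NM_0N$, both $u$ and $\bar u$ lie in $K_l$. The element $X$ is orthogonal to $\fg(i)$ for $|i|\ge2$. The components of $\log u$ and $\log\bar u$ of height $\pm1$ lie in $\varpi^{n_0}\cL$. So $\chi(u)=\chi(\bar u)=1$. Thus the integrand in
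\[
\int_{\bar N_\infty}\int_{N_\infty}\langle\Pi(\bar uu)w,w\rangle\,du\,d\bar u
\]
takes only the values $0$ and $1$. It equals $1$ near the identity, so the integral is positive.

The product map embeds $\bar N\times N$ as a closed subset of the adjoint group, since orbits of unipotent groups on affine varieties are closed. So each function $\langle\pi_i(\bar uu)w_i,w_i\rangle$ has compact support on $\bar N\times N$. For some $i$ its integral over $\bar N_\infty\times N_\infty$ is nonzero. Fix this $i$ and put $\pi=\pi_i$. By \eqref{eq:half},
\[
\langle e_{J_m}w_i,e_{\bar J_{m'}}w_i\rangle\ne0\qquad\text{for all large }m,m'.
\]

Given large $n$ and $n'$, put $m=\lfloor(n-n_0)/k\rfloor$ and $m'=\lfloor(n'-n_0)/k\rfloor$. The vectors
\[
v=\pi(a^m)e_{J_m}w_i,\qquad v'=\pi(a^{-m'})e_{\bar J_{m'}}w_i
\]
are fixed by $K_n$ and $K_{n'}$, respectively, and $\langle\pi(a^{-m-m'})v,v'\rangle\ne0$. Finally,
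\[
\mu(a^{-m-m'})=k(m+m')\rho^\vee,\qquad k(m+m')\ge n+n'-2(n_0+k).
\]
This completes the proofs of Theorems~\ref{thm:cartan} and~\ref{thm:main}. \qed

\section{Split groups over arbitrary local fields}\label{sec:split}

In this section $F$ is any non-archimedean local field, of residue characteristic $p$. The group scheme $\bG$, the groups $K_n$ and the balls are those of Theorem~\ref{thm:split}. We write $R_F(n)$ for $R(n)$. Fix a split maximal torus and a Borel subgroup containing it over $\Z$. They determine an Iwahori subgroup $I\subset G$ and the Iwahori--Weyl group $\widetilde W$, which does not depend on $F$. Let $I_n$ be the $n$-th congruence subgroup of $I$, so that
\[
K_{n+1}\subset I_n\subset K_n.
\]
For $w\in\widetilde W$, let $\Hk_w$ be the subspace of the Hecke algebra $\Hk(G,I_n)$ supported on $IwI$. We use two results.

\begin{enumerate}
\item[(A)] (\cite[Theorem~1.2]{GLMS}, with base $\operatorname{Spec}\Z$.) There are $A_1,A_2\ge0$ and an integer $Q\ge1$, depending only on $\bG$, such that $R_F(n)\le A_1n+A_2+\val_F(Q)$ for all $F$ of characteristic zero and all $n\ge1$.
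\item[(B)] (Ganapathy \cite[Theorem~3.13 and its proof]{Gan}.) If the rings $\OO_F/\varpi_F^n$ and $\OO_{F'}/\varpi_{F'}^n$ are isomorphic, then there is an algebra isomorphism $\Hk(\bG(F),I_n)\simeq\Hk(\bG(F'),I'_n)$ that carries $\Hk_w$ onto $\Hk'_w$ for every $w\in\widetilde W$.
\end{enumerate}

The method of close fields is due to Kazhdan \cite{Kaz}. What we need from the version (B) is that the two fields have to agree only to order $n$. The ramification term in (A) can then be kept linear in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix $F$ and $n$. If $\val_F(p)<n$, then $F$ has characteristic zero, and we put $F'=F$. Otherwise $\OO_F/\varpi_F^n\simeq\mathbb F_q[T]/(T^n)$. In that case let $F'$ be obtained by adjoining $p^{1/n}$ to the unramified extension of $\Q_p$ with residue field $\mathbb F_q$. In both cases $F'$ has characteristic zero, (B) applies, and $\val_{F'}(p)\le n$. Hence $\val_{F'}(Q)\le n\log_2Q$.

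The function $\log_q\norm{\Ad(g)}$ is constant on $IwI$. Its value $|w|$ is the maximum of $\langle\beta,\lambda\rangle$ over $\beta\in\Phi\cup\{0\}$, where $\lambda$ is the translation part of $w$. So $|w|$ does not depend on the field. Let $\pi$ be an irreducible representation with $\pi^{I_n}\ne0$. Its coefficients between $I_n$-fixed vectors are supported in $B(R)$ if and only if
\begin{equation}\label{eq:hecke}
\Hk_w\,\pi^{I_n}=0\qquad\text{whenever }|w|>R.
\end{equation}
An irreducible representation is supercuspidal as soon as one nonzero coefficient is compactly supported modulo the center. Thus $\pi$ is supercuspidal if and only if \eqref{eq:hecke} holds for some $R$.

Now let $\pi$ be supercuspidal with $\pi^{K_n}\ne0$. By (B), the simple module $\pi^{I_n}$ corresponds to $(\pi')^{I'_n}$ for an irreducible representation $\pi'$ of $\bG(F')$, and \eqref{eq:hecke} holds for $\pi$ and for $\pi'$ with the same values of $R$. So $\pi'$ is supercuspidal. Since $K'_{n+1}\subset I'_n$, condition \eqref{eq:hecke} holds with $R=R_{F'}(n+1)$. Since $I_n\subset K_n$, we conclude from (A) that
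\[
R_F(n)\le R_{F'}(n+1)\le A_1(n+1)+A_2+n\log_2Q.
\]
The right side is at most $an$ with $a=1+2A_1+A_2+\log_2Q$.
\end{proof}

\begin{remark}[Scope of the results]
The additive constant in Theorem~\ref{thm:main} depends on $F$, through $\kappa$, $C_0$ and the $c_P$ among other things. So Theorem~\ref{thm:main} does not replace the uniform bound in families of \cite{GLMS}, and it cannot be used in place of (A). We do not determine the optimal slope in positive characteristic, where Lemma~\ref{lem:orbit} is not available, and we do not treat non-split groups there.
\end{remark}

\end{document}
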